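\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{Ex}{Example}
\newtheorem*{Rem}{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uS}{\underline{S}}
\newcommand{\uM}{\underline{M}}
\newcommand{\uJ}{\underline{J}}
\newcommand{\SHam}{\mathcal{S}_{\mathrm{Ham}}}
\newcommand{\SGp}{\mathcal{S}_{\mathrm{Gp}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Stratifying the transverse momentum map]{A short proof of the
stratification theorem for the transverse momentum map}
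\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mol proved that the orbit space of a Hamiltonian action of a proper
symplectic groupoid has a canonical Whitney stratification, on each stratum
of which the transverse momentum map has constant rank. We give a short
proof of this theorem in its full generality. One integration over an
isotropy group and the equivariant Darboux theorem make the momentum map
polynomial on a slice. The partition of the slice is then a product, and the
curve selection lemma finishes the argument. We need no symplectic normal
form around a leaf or an orbit, no generic Whitney regularity and no
Thom--Mather theory. The same slices show that the strata are regular
Poisson manifolds with natural proper integrations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The momentum map of a Hamiltonian $G$-space $S$ carries orbits to coadjoint
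orbits. It therefore induces a map $S/G\to\g^*/G$, whose fibers are the
reduced spaces. The same happens in the framework of Mikami and Weinstein
\cite{MiWe}, where a symplectic groupoid takes the place of the group. For
the whole paper, fix a proper symplectic groupoid
$(\G,\Omega)\rightrightarrows M$ and a Hamiltonian action of it along
$J:(S,\omega)\to M$. The induced map from the orbit space to the leaf space,
\[
\uJ:\uS=S/\G\longrightarrow \uM=M/\G ,
\]
is the \textbf{transverse momentum map}. Both spaces have a canonical
Whitney stratification $\SGp$ \cite{PPT,CrMe}, but $\uJ$ may spread one
stratum over several. Mol \cite{Mol} introduced a finer partition
$\SHam(\uS)$, the \textbf{canonical Hamiltonian stratification}. His main
theorem, which is Theorem \ref{main} below, says that:
\begin{itemize}
\item $\SHam(\uS)$ is a Whitney stratification of $\uS$,
\item $\uJ$ maps each of its strata into a stratum of $\SGp(\uM)$, smoothly
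and with constant rank.
\end{itemize}

\begin{Ex}
For a Hamiltonian action of a compact Lie group $G$, the strata are the
connected components of the subsets of $S/G$ on which both $G_p$ and
$G_{J(p)}$ have a prescribed isomorphism class.
\end{Ex}

Our purpose is to give a short proof. The proof in \cite{Mol}, the only one
we know of, has two stages. The first is a normal form for the whole action
around an orbit. It rests on the normal form for proper symplectic groupoids
around a leaf \cite{CFM1}, on Xu's equivalence between categories of
Hamiltonian spaces \cite{Xu}, and on the Marle--Guillemin--Sternberg theorem
\cite{Ma,GS}. The second stage obtains Whitney's condition from its generic
validity for semi-algebraic manifolds, and then obtains the frontier
condition from Thom--Mather theory. We replace these tools by three
observations.
\begin{itemize}
\item On a slice $G\ltimes B$ of $\G$, the restrictions of $\Omega$ to the
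sets $\{g\}\times B$ form a group cocycle. Adding the pull-back of their
average to $\omega$ turns $J^{-1}(B)$ into an ordinary Hamiltonian
$G$-space. The correction never has to be removed, because it does not
affect the stratification.
\item A linear subspace of one equivariant Darboux chart is a slice for the
action. On it, $J$ becomes polynomial after an explicit change of
coordinates.
\item The partition of this slice is invariant under translations along the
central stratum. This gives the frontier condition directly. It also reduces
Whitney's condition to the case where the smaller stratum is a point, which
the curve selection lemma settles.
\end{itemize}
Apart from textbook material, we use two results, neither of them
symplectic: Zung's linearization theorem for proper Lie groupoids at a fixed
point, and Schwarz's theorem on invariant functions. Both are also used in
\cite{Mol}, since they provide the charts in which Whitney's condition is
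formulated. From \cite{Mol} we take the definitions, but no results.

The slices also give quick proofs of the two further main results of
\cite{Mol}. Each stratum is a regular Poisson manifold whose leaves are the
components of the fibers of $\uJ$ (Theorem \ref{poisson}), and it has a
natural proper integration (Theorem \ref{integration}). We do not reprove
the normal form around a whole orbit.

\begin{Rem}
Several ideas below have earlier sources. The polynomial model, its central
stratum and the comparison with isomorphism types of isotropy groups are
Mol's; he derives the model from his normal form. Theorem \ref{normal}a is a
weak form of Zung's symplectic linearization theorem
\cite[Theorem 2.5]{Zu}, whose proof combines averaging with Moser's method.
Our point is that the weak form is elementary and suffices. Changing the
type of a momentum map by adding a pulled-back $2$-form goes back to
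\cite{Al,AMM}, and the link with Morita equivalence to \cite{BuRa}. Lemma
\ref{cross} is a variant of the symplectic cross-section theorem \cite{GS}.
Normalizing a momentum map without normalizing the ambient symplectic form
is also the strategy of \cite{ArMaMo,DiRu}. The reduction of Whitney's
condition to a point has been used for other orbit spaces in \cite{Pf,FPS}.
\end{Rem}

\medskip
\noindent\textbf{\underline{Brief outline:}} Part 1 constructs the slices.
In Part 2, Sections \ref{stratsec} and \ref{mainsec} complete the proof of
the main theorem. Sections \ref{poissec} and \ref{intsec} contain the two
further results and are not needed for it.

\medskip
\noindent\textbf{\underline{Conventions:}} Manifolds, including spaces of
arrows, are Hausdorff and second countable, and submanifolds are embedded.
Groups and source fibers may be disconnected. Representations of compact
groups are finite-dimensional and carry invariant inner products. A
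\emph{ball} is an open ball centered at the origin. A form keeps its name
when it is restricted to a submanifold or pulled back from a factor of a
product.

\section{The transverse normal form}

This part describes the action on a pair of slices. For a compact Lie group
$G$, the coadjoint action groupoid $G\ltimes\g^*\cong T^*G$ has source
$s(g,y)=y$, target $t(g,y)=gy$ and symplectic form
\[
\Omega_G=-d\langle y,g^{-1}dg\rangle .
\]
For a closed subgroup $H$, we identify $\h^*$ with the orthogonal complement
of the annihilator $\h^0\subset\g^*$. A symplectic representation
$(V,\omega_V)$ of $H$ has the quadratic momentum map
\[
\mu:V\to\h^*\subset\g^*,\qquad
\langle\mu(v),\xi\rangle=\tfrac12\,\omega_V(\xi v,v)\quad(\xi\in\h).
\]

\begin{thm}\label{normal}
Let $x\in M$, with isotropy group $G=\G_x$.
\begin{itemize}
\item[a)] There are a transversal $B\subset M$ through $x$ and a closed
$2$-form $\kappa$ on $B$ such that, under a suitable identification of $B$
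with a ball in $\g^*$ sending $x$ to $0$,
\[
(\G|_B,\ \Omega+t^*\kappa-s^*\kappa)\cong(G\ltimes B,\ \Omega_G).
\]
\item[b)] Fix such data, and let $p\in J^{-1}(x)$ have isotropy group
$H=\G_p$. There are a symplectic representation $V$ of $H$ and a transversal
$W\subset J^{-1}(B)$ for the action, identified $H$-equivariantly with an
invariant open neighbourhood of $0=p$ in $\h^0\oplus V$, such that
\[
(\G\ltimes S)|_W=H\ltimes W,\qquad J(\alpha,v)=\alpha+\mu(v),\qquad
(\omega+J^*\kappa)|_W=\omega_V .
\]
\end{itemize}
\end{thm}

Section \ref{backsec} recalls the terminology. The two statements are proved
in Sections \ref{avsec} and \ref{slicesec}, and Section \ref{morsec} records
the Morita equivalence that they provide.

\subsection{Background on actions and transversals}\label{backsec}

\subsubsection{Hamiltonian actions}
An action $m:\G\times_MS\to S$ is \textbf{Hamiltonian} if
\begin{equation}\label{ham}
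m^*\omega=\pr_\G^*\Omega+\pr_S^*\omega .
\end{equation}
The same formula is used for right actions. Multiplicativity of $\Omega$ is
\eqref{ham} for the action of $\G$ on itself along $t$. We write $\cL_x$ for
the leaf (the $\G$-orbit) through $x\in M$, and $\cO_q$ for the orbit
through $q\in S$.

For any symplectic groupoid, $a\mapsto\Omega(a,\cdot)|_{T_xM}$ is an
isomorphism from $\ker(ds)_{1_x}$ onto $T_x^*M$, and it takes the isotropy
Lie algebra $\g_x$ onto the annihilator of $T_x\cL_x$ \cite{CDW}. Evaluating
\eqref{ham} at $(1_{J(q)},q)$ gives $\omega(dm(a,0),u)=\Omega(a,dJ(u))$ for
$u\in T_qS$. Hence
\begin{equation}\label{ker}
\ker dJ_q=(T_q\cO_q)^\omega .
\end{equation}

\subsubsection{Transversals}\label{transsec}
A \textbf{transversal} for a Lie groupoid $\cH\rightrightarrows X$ is a
submanifold $W\subset X$ that is transverse to every orbit. Equivalently,
$s:t^{-1}(W)\to X$ is a submersion. Its image, the saturation $\widehat W$,
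is then open, and $t^{-1}(W)$ is a principal bibundle between $\cH|_W$ and
$\cH|_{\widehat W}$. In particular these two groupoids have the same orbit
space. An invariant function satisfies $f\circ s=f\circ t$, so it is smooth
on an invariant open subset of $\widehat W$ exactly when its restriction to
$W$ is smooth there.

\begin{thm}[{\cite[Proposition 2.2 and Theorem 2.3]{Zu}, see also
\cite{CrSt}}]\label{zung}
Let $\G\rightrightarrows M$ be a proper Lie groupoid and $x\in M$. There is
a transversal $B$ through $x$, with $T_xM=T_xB\oplus T_x\cL_x$, such that
$\G|_B$ is isomorphic to the action groupoid of the compact group $\G_x$ on
a ball in a representation. The isomorphism sends $x$ to $0$ and is the
identity on $\G_x$.
\end{thm}

\subsection{Averaging over the isotropy group}\label{avsec}

\begin{proof}[Proof of Theorem \ref{normal}a]
Take $B$ as in Theorem \ref{zung}. Then $\Omega$ restricts to a closed
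multiplicative form on $G\ltimes B$. Let $\Omega_g$ be the closed $2$-form
on $B$ obtained by restricting it to $\{g\}\times B$. Since
$(g,hy)(h,y)=(gh,y)$, multiplicativity gives
\[
\Omega_{gh}=h^*\Omega_g+\Omega_h .
\]
Integrate over $g$ with respect to the normalized Haar measure. The closed
form $\kappa=\int_G\Omega_g\,dg$ then satisfies $\kappa=h^*\kappa+\Omega_h$.
In other words, the closed multiplicative form
\[
\widetilde\Omega=\Omega+t^*\kappa-s^*\kappa
\]
restricts to zero on every $\{h\}\times B$.

For $\xi\in\g$, define a $1$-form on $B$ by
$\beta_\xi(u)=\widetilde\Omega_{(e,y)}((\xi,0),(0,u))$ for $u\in T_yB$. Read
the multiplicativity of $\widetilde\Omega$ as an identity on
$G\times(G\times B)$. Fixing the first variable shows that
$\widetilde\Omega$ is invariant under left translations. Contracting with
$\xi$ in the first variable, at $e$, shows that
\[
\iota_{\xi^R}\widetilde\Omega=t^*\beta_\xi ,
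\]
where $\xi^R$ generates the left translations by $\exp(\tau\xi)$. As
$\widetilde\Omega$ is closed and invariant, it follows that $\beta_\xi$ is
closed and that $g^*\beta_{\mathrm{Ad}_g\xi}=\beta_\xi$. Since $B$ is a
ball, there is a unique map $\varphi:B\to\g^*$ with $\varphi(x)=0$ and
$d\langle\varphi,\xi\rangle=\beta_\xi$. By uniqueness it is equivariant.

At $(e,x)$ both $ds$ and $dt$ kill $(\xi,0)$, so
$\langle d\varphi_x(u),\xi\rangle=\Omega(\xi,u)$. This pairing between $\g$
and $T_xB\cong T_xM/T_x\cL_x$ is perfect. After shrinking $B$, we may
therefore use $\varphi$ to identify $B$ with a ball in $\g^*$. Now
$\widetilde\Omega$ and $\Omega_G$ both restrict to zero on every
$\{g\}\times B$, and both contract with $\xi^R$ to $d\langle t,\xi\rangle$.
So they are equal.
\end{proof}

\begin{lemma}\label{cross}
For any Hamiltonian $(\G,\Omega)$-action along $J:(S,\omega)\to M$, the set
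$Y=J^{-1}(B)$ is a transversal, the form $\widetilde\omega=\omega+J^*\kappa$
on $Y$ is symplectic, and the action of $(G\ltimes B,\Omega_G)$ on
$(Y,\widetilde\omega)$ is Hamiltonian. In particular, $\widetilde\omega$ is
$G$-invariant and $\iota_{\xi_Y}\widetilde\omega=d\langle J,\xi\rangle$ for
$\xi\in\g$.
\end{lemma}

\begin{proof}
The map $J$ sends orbits submersively onto leaves. Hence it is transverse to
$B$, and $T_qY+T_q\cO_q=T_qS$ for $q\in Y$. Equation \eqref{ham} persists
when $J^*\kappa$ is added to $\omega$ and $t^*\kappa-s^*\kappa$ to $\Omega$.
Fixing the group variable, or contracting with $\xi$, then gives the last
two claims.

Let $u\in T_qY$ lie in the kernel of $\widetilde\omega$. Pairing $u$ with
the vectors $\xi_Y$ gives $dJ(u)=0$. So $u$ is $\omega$-orthogonal to
$T_qY$, and by \eqref{ker} also to $T_q\cO_q$. Hence $u=0$.
\end{proof}

\subsection{The slice}\label{slicesec}

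We use the equivariant Darboux theorem \cite[\S22]{GS}: near a fixed point
$p$, a symplectic action of a compact group is equivariantly
symplectomorphic to the linear action on the tangent space, by a map whose
derivative at $p$ is the identity.

\begin{proof}[Proof of Theorem \ref{normal}b]
We work in the Hamiltonian $G$-space $(Y,\widetilde\omega)$. As $J$ vanishes
on $Gp$, the space $E=T_p(Gp)$ lies in $\ker dJ_p=E^{\widetilde\omega}$, so
it is isotropic. Choose an $H$-invariant compatible complex structure $I$ on
$T_pY$, and let $V$ be the Hermitian complement of $E\oplus IE$. Then $V$ is
a symplectic representation of $H$, and
\begin{equation}\label{witt}
T_pY=E\oplus IE\oplus V,\qquad \ker dJ_p=E\oplus V .
\end{equation}
In an $H$-equivariant Darboux chart at $p$, let $W$ be a small ball in
$IE\oplus V$, with coordinates $(a,v)$. Then $\widetilde\omega|_W=\omega_V$.
For $\xi\in\h$ the field $\xi_Y$ is tangent to $W$, so on $W$ we have
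\[
d\langle J,\xi\rangle=\iota_{\xi_Y}\omega_V=d\langle\mu,\xi\rangle .
\]
Both $J$ and $\mu$ vanish at $p$. Thus $\alpha=J(a,v)-\mu(v)$ takes values
in $\h^0$.

The equivariant map $(a,v)\mapsto(\alpha,v)$ has derivative
$(a,v)\mapsto(dJ_p(a),v)$ at the origin. This is injective by \eqref{witt},
and $\dim IE=\dim G/H=\dim\h^0$. So after shrinking $W$ we can take
$(\alpha,v)$ as coordinates. In them $J=\alpha+\mu(v)$, and still
$\widetilde\omega|_W=\omega_V$.

Finally, $G\times_HW\to Y$ is injective on the compact set $G/H$ and is a
local diffeomorphism along it. For small $W$ it is therefore an open
embedding. Hence $W$ is a transversal for $G\ltimes Y=(\G\ltimes S)|_Y$, and
so for $\G\ltimes S$, with restricted groupoid $H\ltimes W$.
\end{proof}

\subsection{The Morita equivalence}\label{morsec}

The strata are defined through the following notion.

\begin{defi}[\cite{Mol}]
Let $\cH$ be a Lie groupoid whose base carries a closed $2$-form $\omega$. A
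morphism $\cJ$ from $\cH$ to a symplectic groupoid $(\G,\Omega)$ is of
\textbf{Hamiltonian type} if $\cJ^*\Omega=t^*\omega-s^*\omega$. A
\textbf{Hamiltonian Morita equivalence} between two such morphisms
$\cJ_i:\cH_i\to\G_i$ consists of:
\begin{itemize}
\item a principal $(\G_1,\G_2)$-bibundle $P$, with a symplectic form
$\omega_P$ for which both actions are Hamiltonian,
\item a principal $(\cH_1,\cH_2)$-bibundle $Q$, with projections $b_1,b_2$
to the two bases,
\item a smooth map $j:Q\to P$, compatible through the $\cJ_i$ with the
projections and the actions, such that
$j^*\omega_P=b_1^*\omega_1-b_2^*\omega_2$.
\end{itemize}
It \textbf{relates} the orbits of $b_1(q)$ and $b_2(q)$, for $q\in Q$. A
Hamiltonian action is regarded as the morphism $\pr_\G:\G\ltimes S\to\G$.
\end{defi}

Isomorphisms that preserve the forms give such equivalences. Equivalences
are inverted and composed by inverting and composing the bibundles in the
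usual way \cite{Xu}. In a composite, the product of the two maps $j$
descends to the quotients, and the two identities for $j^*\omega_P$ add up
to the required one.

\begin{lemma}\label{morita}
In Theorem \ref{normal}, let $B_0\subset B$ be open and $G$-invariant, and
let $W_0\subset W\cap J^{-1}(B_0)$ be open and $H$-invariant. Then the
morphism $H\ltimes W_0\to G\ltimes B_0$, with the forms $\omega_V$ and
$\Omega_G$, is Hamiltonian Morita equivalent to the action of
$\G|_{\widehat B_0}$ on $\widehat W_0$. The equivalence relates $Hz$ to
$\cO_z$ for each $z\in W_0$.
\end{lemma}

\begin{proof}
Take the bibundles of the two transversals,
\[
P=t^{-1}(B_0),\qquad Q=\{(\gamma,q)\in\G\times_MS:\gamma q\in W_0\},
\]
with $b_1=m$, $b_2=\pr_S$, $j=\pr_\G$ and $\omega_P=\Omega+t^*\kappa$. Lemma
\ref{cross}, applied to the action of $\G$ on itself, shows that $\omega_P$
is symplectic and that the left action is Hamiltonian. The right action is
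Hamiltonian because $\Omega$ is multiplicative and right multiplication
preserves $t$. By \eqref{ham},
\[
j^*\omega_P=b_1^*(\omega+J^*\kappa)-b_2^*\omega
=b_1^*\omega_V-b_2^*\omega .\qedhere
\]
\end{proof}

\section{The Hamiltonian stratification}

Section \ref{stratsec} shows that a partition which is locally a
semi-algebraic product gives a Whitney stratification. In Section
\ref{mainsec} we check this condition on the slices of Part 1, which proves
the main theorem. The last two sections treat the Poisson geometry of the
strata.

\subsection{Background on stratifications, and a criterion}\label{stratsec}

\subsubsection{Whitney stratifications}
A \textbf{reduced differentiable space} is a space $X$, here Hausdorff and
second countable, with a sheaf of continuous functions that is locally
isomorphic to the sheaf of smooth functions on a locally closed subset of
some $\R^n$. The local isomorphisms are its \textbf{charts}. A
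\textbf{submanifold} is a locally closed subset that is a manifold for the
induced sheaf. A \textbf{stratification} is a locally finite partition into
connected submanifolds that satisfies the frontier condition: for each
stratum $\Sigma$, the set $\overline\Sigma\setminus\Sigma$ is a union of
strata of smaller dimension.

A stratification is \textbf{Whitney} if, for distinct strata
$\Sigma,\Sigma'$ and in every chart around every $p\in\Sigma'$,
\begin{equation}\label{whitney}
\dist(a-b,T_a\Sigma)=o(|a-b|)\qquad
\text{as $a\in\Sigma$ and $b\in\Sigma'$ tend to $p$.}
\end{equation}
By compactness of Grassmannians, this is the usual condition (b) on limits
of secants and tangent spaces.

It suffices to check \eqref{whitney} in one chart at $p$. Indeed, near $p$ a
change of charts and its inverse extend to smooth maps $\phi$ and $\psi$ of
the ambient Euclidean spaces. Because $\psi$ is locally Lipschitz,
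$|a-b|=O(|\phi(a)-\phi(b)|)$. Moreover
$\phi(a)-\phi(b)=d\phi_a(a-b)+O(|a-b|^2)$, and $d\phi_a$ takes vectors
tangent to $\Sigma$ to vectors tangent to $\Sigma$.

\subsubsection{Semi-algebraic sets and invariants}
We need three basic facts \cite[2.2.4, 2.4.5 and 8.1.13]{BCR}.
\begin{itemize}
\item A set defined by a first-order formula in semi-algebraic sets is
semi-algebraic. This covers polynomial images and preimages.
\item A semi-algebraic set has finitely many connected components, and they
are semi-algebraic.
\item (Curve selection.) If $0$ lies in the closure of a semi-algebraic set
$C\subset\R^n$, there is an analytic curve $c:(-1,1)\to\R^n$ with $c(0)=0$
and $c(\tau)\in C$ for $\tau>0$.
\end{itemize}

Let $N$ be a representation of a compact Lie group $H$. A \textbf{Hilbert
map} is a map $\rho:N\to\R^n$ with $\rho(0)=0$ whose components generate the
algebra of invariant polynomials. Such maps exist. By Schwarz's theorem
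\cite{Sch}, each of them induces a chart of $N/H$, where the smooth
functions on $N/H$ are the invariant smooth functions on $N$. By Subsection
\ref{transsec} and Theorem \ref{zung}, the invariant smooth functions thus
make $\uM$ and $\uS$ into reduced differentiable spaces.

We will often use that a closed subgroup of $H$ isomorphic to $H$ equals
$H$, since it has the same dimension and number of components. The next two
lemmas are classical; the second is due to {\L}ojasiewicz \cite{Lo}.

\begin{lemma}\label{types}
The partition of $N$ by the isomorphism class of the isotropy group has
finitely many members, and they are semi-algebraic.
\end{lemma}

\begin{proof}
There are finitely many conjugacy classes of isotropy groups $L$
\cite[\S2.7]{DK}. The set $H\cdot N^L=\rho^{-1}(\rho(N^L))$ is
semi-algebraic and depends only on the class of $L$. Remove from it the
finitely many sets $H\cdot N^{L'}$, where $L'\supsetneq L$ is an isotropy
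group. What remains is the set of points with isotropy conjugate to $L$.
Each member of the partition is a finite union of such sets.
\end{proof}

\begin{lemma}\label{point}
Let $R\subset\R^n\setminus\{0\}$ be a semi-algebraic submanifold. Then
$\dist(y,T_yR)=o(|y|)$ as $y\in R$ tends to $0$.
\end{lemma}

\begin{proof}
The vectors in $T_yR$ are the limits of quotients $(y'-y)/\tau$ with
$y'\in R$ and $\tau\downarrow0$. This is a first-order condition, so for
each $\varepsilon>0$ the set
\[
C=\{y\in R:\dist(y,T_yR)\geq\varepsilon|y|\}
\]
is semi-algebraic. If $0\in\overline C$, select a curve
$c(\tau)=u\tau^k+O(\tau^{k+1})$ in $C$, with $u\neq0$ and $k\geq1$. The
vector $\tau c'(\tau)/k$ is tangent to $R$ at $c(\tau)$ and differs from
$c(\tau)$ by $O(\tau^{k+1})=o(|c(\tau)|)$. This contradicts $c(\tau)\in C$.
\end{proof}

\subsubsection{Partitions that are locally products}

\begin{lemma}\label{criterion}
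Let $\cP$ be a partition of a reduced differentiable space $X$. Suppose that
for each $p\in X$ there are a chart $\chi:U\to\R^d\times\R^n$ with
$\chi(p)=0$ and a ball $D\subset\R^d$ such that:
\begin{itemize}
\item[i)] $\cP|_U$ has finitely many members, and $\chi$ maps each onto a
set $D\times C$ with $C$ semi-algebraic,
\item[ii)] $C=\{0\}$ for the member through $p$.
\end{itemize}
Then the connected components of the members of $\cP$ form a Whitney
stratification of $X$.
\end{lemma}

\begin{proof}
By ii), each member is a closed submanifold near each of its points. So its
components, which we call strata, are open in it and are submanifolds of
$X$.

Fix $p$ and work in its chart. The stratum $\Sigma_p$ through $p$ meets $U$
in $D\times\{0\}$. Each set $C$ has finitely many components, and the
product of $D$ with one of them lies in a single stratum. So only finitely
many strata $\Sigma$ meet $U$, and each does so in a set $D\times R$ with
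$R$ semi-algebraic. The set $R$ is a submanifold, being a fiber of the
submersion $\Sigma\cap U\to D$.

Suppose that $p\in\overline\Sigma\setminus\Sigma$. Then
$0\in\overline R\setminus R$, so all of $D\times\{0\}$ lies in
$\overline\Sigma$. The same argument applies at every point of
$\Sigma_p\cap\overline\Sigma$. That set is thus open and closed in
$\Sigma_p$, and $\Sigma_p\subset\overline\Sigma$. The manifold $R$ is not
closed and has finitely many components, so $\dim R>0$ and
$\dim\Sigma>\dim\Sigma_p$. This proves the frontier condition.

Finally, for $a=(u,y)\in D\times R$ and $b=(u',0)$, Lemma \ref{point} gives
\[
\dist(a-b,\R^d\times T_yR)=\dist(y,T_yR)=o(|y|).
\]
Since $|y|\leq|a-b|$, this proves \eqref{whitney}.
\end{proof}

\subsection{The stratification theorem}\label{mainsec}

\begin{defi}[\cite{Mol}]
Two orbits $\cO_1,\cO_2\in\uS$ have the same \textbf{Hamiltonian Morita
type} if there are invariant open sets $M_i\subset M$ and
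$\cO_i\subset S_i\subset J^{-1}(M_i)$, and a Hamiltonian Morita equivalence
between the actions of $\G|_{M_i}$ on $S_i$ that relates $\cO_1$ to $\cO_2$.
The connected components of these types form the partition $\SHam(\uS)$.
\end{defi}

The partition $\SGp(\uM)$ is defined in the same way, using Morita
equivalences between the Lie groupoids $\G|_{M_i}$.

\begin{thm}[Mol]\label{main}
For every Hamiltonian action of a proper symplectic groupoid
$(\G,\Omega)\rightrightarrows M$ along $J:(S,\omega)\to M$, the following
hold.
\begin{itemize}
\item[a)] $\SHam(\uS)$ is a Whitney stratification of the reduced
differentiable space $\uS$.
\item[b)] The pair $(\SHam(\uS),\SGp(\uM))$ is a constant rank
stratification of $\uJ$. That is, both partitions are stratifications, and
$\uJ$ restricts on each stratum of the first to a smooth map of constant
rank into a stratum of the second.
\end{itemize}
\end{thm}

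\begin{proof}
Define the \emph{isotropy type} of $\cO_q$ to be the pair of isomorphism
classes of the Lie groups $\G_{J(q)}$ and $\G_q$. Let $\cP$ be the partition
of $\uS$ by isotropy types.

Fix $p\in S$ and apply Theorem \ref{normal} with $x=J(p)$. By Subsection
\ref{transsec}, $W/H$ and $B/G$ are open subspaces of the reduced
differentiable spaces $\uS$ and $\uM$. Extend $J|_W$ to the polynomial map
\[
J_0:N=\h^0\oplus V\to\g^*,\qquad J_0(\alpha,v)=\alpha+\mu(v).
\]
Define the isotropy type of $z\in N$ using the groups $G_{J_0(z)}$ and
$H_z$. For $z\in W$ this is the isotropy type of $\cO_z$.

\smallskip
\emph{Step 1: the partition is a product.} Put
\[
A=\h^0\cap(\g^*)^G,\qquad F=A\oplus V^H\subset N .
\]
For $v\in V^H$, $w\in V$ and $\xi\in\h$ we have $\xi v=0$ and
$\omega_V(\xi w,v)=-\omega_V(w,\xi v)=0$. So $\mu(w+v)=\mu(w)$, and
therefore
\begin{equation}\label{translate}
J_0(z+(\alpha,v))=J_0(z)+\alpha\qquad\text{for }z\in N,\ (\alpha,v)\in F .
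\end{equation}
Since $H$ fixes $F$ and $G$ fixes $A$, translations by $F$ preserve isotropy
types. A point $(\alpha,v)$ has the type of $0$ exactly when it is fixed by
$H$ and its image is fixed by $G$. In that case $\mu(v)=0$, so the set of
such points is $F$.

By Lemma \ref{types}, applied to $N$ and to $\g^*$, the isotropy types in
$N$ are finite in number and semi-algebraic. They are thus of the form
$F\times Z$ with $Z\subset F^\perp$ invariant and semi-algebraic, and
$Z=\{0\}$ for the type of $0$.

\smallskip
\emph{Step 2: the criterion applies.} Shrink $W$ to a product $D\times D'$
of balls in $F$ and $F^\perp$. If $\rho$ is a Hilbert map for $F^\perp$,
then $\mathrm{id}_F\times\rho$ is one for $N$. It induces a chart on $W/H$
in which the members of $\cP$ are the sets $D\times\rho(Z\cap D')$. Since
$p$ was arbitrary, Lemma \ref{criterion} shows that the components of the
members of $\cP$ form a Whitney stratification. Near $\cO_p$, the stratum
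through $\cO_p$ is $D$.

\smallskip
\emph{Step 3: this stratification is $\SHam(\uS)$.} Morita equivalences
preserve isotropy groups, so each Hamiltonian Morita type lies in a member
of $\cP$. If we show that it is open there, then it is also closed there,
and the two partitions have the same components. So it suffices to show that
$\cO_z$ has the Hamiltonian Morita type of $\cO_p$ for every
$z=(\alpha,v)\in D$.

Choose balls $B_0\subset B$ and $W_0\subset W\cap J^{-1}(B_0)$ so small that
$B_0+\alpha\subset B$ and $W_0+z\subset W$. By \eqref{translate}, the
translations by $z$ and $\alpha$ form an isomorphism from
\[
H\ltimes W_0\to G\ltimes B_0\qquad\text{to}\qquad
H\ltimes(W_0+z)\to G\ltimes(B_0+\alpha).
\]
This isomorphism preserves $\omega_V$. It changes $\Omega_G$ by
$-d\langle\alpha,g^{-1}dg\rangle$, which is zero because $\alpha$
annihilates $[\g,\g]$. Lemma \ref{morita}, applied on both sides, now gives
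an equivalence relating $\cO_p$ to $\cO_z$. This proves a).

\smallskip
\emph{Step 4: constant rank.} Steps 1--3 also apply to $G\ltimes B$ alone,
with $\g^*$ in place of $N$, with $(\g^*)^G$ in place of $F$, and with $J$
and the forms omitted. This recovers the known fact \cite{PPT,CrMe} that
$\SGp(\uM)$ is a Whitney stratification, whose strata are the components of
the sets on which $\G_y$ has a fixed isomorphism class. Near $\cL_x$, the
stratum through $\cL_x$ is $B\cap(\g^*)^G$.

The continuous map $\uJ$ sends each member of $\cP$ into one of these sets,
so it sends strata into strata. Near $\cO_p$, its restriction to the stratum
through $\cO_p$ is the linear map
\begin{equation}\label{linear}
D\to B\cap(\g^*)^G,\qquad(\alpha,v)\mapsto\alpha .
\end{equation}
Hence the restriction of $\uJ$ to any stratum is smooth and has locally
constant rank. Strata are connected, so b) follows.
\end{proof}

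\subsection{The reduced spaces and the Poisson structure}\label{poissec}

Let $f$ be an invariant smooth function on an invariant open subset of $S$,
and define $X_f$ by $\iota_{X_f}\omega=df$. By \eqref{ker}, $dJ(X_f)=0$, so
$(0,X_f)$ is a vector field on $\G\times_MS$. Contracting \eqref{ham} with
it gives $\iota_{(0,X_f)}m^*\omega=\pr_S^*df=m^*df$. This field is therefore
related to $X_f$ by the submersion $m$, as well as by $\pr_S$. Hence
$\{f,h\}=X_f(h)$ is invariant whenever $h$ is. This defines the reduced
Poisson bracket on $\uS$.

\begin{thm}[\cite{Mol}; see \cite{SjLe} for reduced spaces of group actions]
\label{poisson}
\leavevmode
\begin{itemize}
\item[a)] Each fiber of $\uJ$ is Whitney stratified by the components of its
intersections with the strata of $\SHam(\uS)$.
\item[b)] The reduced bracket restricts to a regular Poisson structure on
each $\Sigma\in\SHam(\uS)$. Its symplectic leaves are the components of the
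fibers of $\uJ|_\Sigma$. In particular, the strata in a) are symplectic.
\end{itemize}
\end{thm}

\begin{proof}
We keep the notation of the previous proof. The fiber through $\cO_p$ meets
$W/H$ in $(W\cap J_0^{-1}(0))/H$. The set
$J_0^{-1}(0)=\{0\}\times\mu^{-1}(0)$ is the product of $V^H$ with an
invariant algebraic subset $Z_0\ni0$ of $F^\perp$. In the chart of Step 2,
the members of $\cP$ therefore meet the fiber in the sets
$(D\cap V^H)\times\rho(Z\cap Z_0\cap D')$. Lemma \ref{criterion} gives a).

For b), let $f$ and $h$ be invariant and defined near $\cO_p$. By
\eqref{witt}, $X_f(p)\in E\oplus V$. Its $V$-component $v_f$ satisfies
$\omega_V(v_f,\cdot)=df_p|_V$. This covector is $H$-invariant, so $v_f$ lies
in $V^H$, which is a complex and hence symplectic subspace of $V$. Since
$dh_p$ vanishes on $E$, we obtain
\begin{equation}\label{bracket}
\{f,h\}(p)=dh_p(v_f)=\{f|_{V^H},h|_{V^H}\}_{V^H}(0).
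\end{equation}
The right-hand side depends only on the restrictions of $f$ and $h$ to the
stratum $\Sigma$ through $\cO_p$. As $p$ is arbitrary, the bracket restricts
to a Poisson structure on each stratum. By \eqref{bracket}, its tensor at
$\cO_p$ has image $V^H$. By \eqref{linear}, this is the kernel of
$d(\uJ|_\Sigma)$ at $\cO_p$.
\end{proof}

\subsection{Proper integration of the strata}\label{intsec}

\begin{thm}[\cite{Mol}]\label{integration}
Each $\Sigma\in\SHam(\uS)$ is integrated by a proper symplectic groupoid
$\Gamma\rightrightarrows\Sigma$ that is constructed without choices. Its
orbits may be disconnected.
\end{thm}

Like Mol, we adapt Xu's gauge groupoid \cite{Xu}. For a compact Lie group
$G$, let $G'$ be the closure of its commutator subgroup. Following Crainic,
Fernandes and Mart\'inez Torres \cite{CFM2}, Mol first divides each isotropy
group by the identity component of $G'$. We divide by all of $G'$. This can
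give a different groupoid, and it allows a construction in one step.

For $q\in S$, put $K_q=\G_q\cdot(\G_{J(q)})'$. This is a closed normal
subgroup of $\G_{J(q)}$, and $K_{\gamma q}=\gamma K_q\gamma^{-1}$. Let
$\mathcal R$ be the set of pairs $(q_1,q_2)$ of points over $\Sigma$ with
$J(q_1)=J(q_2)$ and $K_{q_1}=K_{q_2}$. Define $\Gamma$ as the quotient of
$\mathcal R$ by
\[
(q_1,q_2)\sim(\gamma kq_1,\gamma q_2),\qquad
\gamma\in s^{-1}(J(q_1)),\quad k\in K_{q_1}.
\]
It is a groupoid over $\Sigma$ with product
$[q_1,q_2][q_2,q_3]=[q_1,q_3]$. The product is well defined because, once
$q_2$ is chosen, the two factors determine $q_1$ and $q_3$ up to the action
of $K_{q_2}\supset\G_{q_2}$.

\begin{lemma}\label{commutator}
The annihilator of the Lie algebra of $G'$ is $(\g^*)^G$.
\end{lemma}

\begin{proof}
The annihilator is fixed by $G$ because $G/G'$ is abelian. Conversely, let
$g_1,\dots,g_r$ represent the cosets of the identity component $G^0$. The
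transfer homomorphism from $G$ to the torus $G^0/[G^0,G^0]$ kills $G'$, and
its derivative is $\xi\mapsto\sum_i\mathrm{Ad}_{g_i}^{-1}\xi$ modulo
$[\g,\g]$. Pairing with $\alpha\in(\g^*)^G$ gives
$r\langle\alpha,\xi\rangle=0$ for every $\xi$ in the Lie algebra of $G'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integration}]
Let $p_1,p_2\in J^{-1}(x)$ lie over $\Sigma$. Choose slices $W_1,W_2$
through them over the same $B$. As in Step 2 above, these give coordinate
balls $D_i\subset A_i\oplus V_i^{H_i}$ of $\Sigma$. Put $K_i=H_iG'$. For
$z\in D_i$ and $g\in G$ we have $K_{gz}=K_i$, and by Lemma \ref{commutator}
the space $A_i$ is dual to the Lie algebra of $G/K_i$.

Let $(q_1,q_2)\in\mathcal R$ lie over $D_1\times D_2$, and write
$q_i=\gamma_iz_i$ with $z_i\in D_i$. Then $\gamma_2^{-1}\gamma_1$ is an
arrow $(g,\alpha)$ of $G\ltimes B$, and $\alpha=J(z_1)$ is fixed by $G$.
Hence
\begin{equation}\label{pairs}
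(q_1,q_2)=(\gamma_2gz_1,\gamma_2z_2),\qquad z_i=(\alpha,v_i),\qquad
K_1=K_2=:K .
\end{equation}
The class $[gz_1,z_2]$ determines, and is determined by,
$(gK,\alpha,v_1,v_2)$. So there are no arrows from $D_2$ to $D_1$ unless
$K_1=K_2$. In that case $A_1=A_2=:A$, and these arrows are parametrized by
the open subset
\[
G/K\times(D_1\times_AD_2)\ \subset\
T^*(G/K)\times V_1^{H_1}\times V_2^{H_2}.
\]
We equip it with the symplectic form
$\Omega_{G/K}+\omega_{V_1}-\omega_{V_2}$.

Suppose now that $(q_1,q_2)\in\mathcal R$ depends smoothly on parameters. By
Subsection \ref{transsec}, $\gamma_i$ and $z_i$ can locally be chosen
smoothly, so $(gK,\alpha,v_1,v_2)$ is smooth in the parameters. From
\eqref{ham}, \eqref{pairs} and Lemma \ref{cross} we get
\begin{align*}
q_1^*\omega-q_2^*\omega&=(gz_1)^*\omega-z_2^*\omega
=(gz_1)^*\widetilde\omega-z_2^*\widetilde\omega\\
&=(gK,\alpha)^*\Omega_{G/K}+v_1^*\omega_{V_1}-v_2^*\omega_{V_2}.
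\end{align*}
Each of our parametrizations lifts locally to such a smooth family, namely
$(gz_1,z_2)$. They are therefore smoothly compatible, and their forms agree
on overlaps.

For three slices over the same $B$, the product reads
\[
(gK,\alpha,v_1,v_2)(g'K,\alpha,v_2,v_3)=(gg'K,\alpha,v_1,v_3).
\]
This is the product in $T^*(G/K)$ combined with that of a pair groupoid. So
the structure maps are smooth, the source and target are submersions, and
the form is multiplicative. The induced Poisson structure on $D_1$ is the
product of the zero structure on $A$ with the symplectic structure on
$V_1^{H_1}$. It agrees with \eqref{bracket} at $\cO_{p_1}$, which is an
arbitrary point of $\Sigma$.

Over $D_1\times D_2$ the map $(t,s)$ is proper, since $G/K$ is compact and
$D_1\times_AD_2$ is closed in $D_1\times D_2$. Two orbits over distinct
leaves have neighbourhoods with no arrows between them, since $\uM$ is
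Hausdorff. Thus $\Sigma\times\Sigma$ has a countable open cover over whose
members $\Gamma$ is Hausdorff, second countable and proper. So $\Gamma$
itself has these three properties.
\end{proof}

\end{document}
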